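\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\def\a{\alpha}
\def\g{\gamma}
\def\s{\sigma}
\def\l{\lambda}
\def\i{^{-1}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\mc}{\mathcal}
\newcommand{\PP}{\mathbb{P}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}

\begin{document}

\title[]{Semi-stable points of a group compactification via eigenvectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the theorem of He and Starr on the semi-stable locus for twisted conjugation on the wonderful compactification of an adjoint group. The proof is an induction on the rank of a matrix, and it does not use the structure theory of $G$-stable pieces.
\end{abstract}

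\maketitle

\subsection{Introduction}
Let an adjoint semisimple group $G$ act on its wonderful compactification $X$ by conjugation, twisted by a diagram automorphism $\s$. He and Starr \cite[Theorem 0.2]{HS} proved, in every characteristic, that the semi-stable locus is the union of the $G$-stable pieces $Z_{J,\s;1}$. Their proof rests on Lusztig's partition of $X$ into pieces \cite{L}, the closure relations among the pieces \cite{H}, the isotropy groups computed by Evens and Lu \cite{EL}, the description of the nilpotent cone \cite{HT}, and Matsushima's criterion. For $\s=1$ and characteristic other than $2$, De Concini, Kannan and Maffei \cite{DKM} determined the semi-stable locus by analyzing sections of line bundles on complete symmetric varieties.

We will use none of these results. A point of $X$ is represented by a matrix, and we show by induction on its rank that a semi-stable matrix has an eigenvector, with nonzero eigenvalue, on the cone over the flag variety. The Bruhat decomposition then gives the theorem. The only input beyond basic facts on algebraic groups and on $X$ is Steinberg's classical theorem that an automorphism preserves a Borel subgroup. At the end we also shorten the computation of the untwisted quotient $X//G$.

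The easy inclusion is proved as in \cite{HT} and \cite{HS}. The induction is in the spirit of Lusztig's inductive construction of the pieces, and of Putcha's use of idempotents to study conjugacy in algebraic monoids \cite{P}.

\subsection{Geometric invariant theory}
We work over an algebraically closed field $k$ of any characteristic, and refer to \cite{GIT} for this subsection. Suppose that a reductive group $G$ acts on a projective variety $X$, that $M$ is a finite-dimensional $G$-module, and that $\rho:X\to\PP(M)$ is an equivariant morphism with $\mc L=\rho^*\mc O(1)$ ample. A nonzero vector $A$ on the line $\rho(x)$ is said to \emph{represent} $x$.

Sections of $\mc L^{\otimes m}$ are the regular functions, homogeneous of degree $m$ in $A$, on the closed subvariety
$$\widehat X=\{(x,A)\mid A\in\rho(x)\}\subset X\times M.$$
So a point $x$ represented by $A$ is \emph{semi-stable} exactly when $f(x,A)\ne0$ for some $G$-invariant such function $f$ of positive degree. Replacing $\mc L$ by a positive power does not change the set $X^{\rm ss}$ of these points.

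\medskip\noindent
\textbf{Fact 1.}
Let $A$ represent a semi-stable point $x$, and let $\g$ be a one-parameter subgroup of $G$. If $A'=\lim_{t\to0}\g(t)\cdot A$ exists, then $A'$ is nonzero and represents a semi-stable point.

\medskip\noindent
This is the easy half of the Hilbert--Mumford criterion. Indeed, $x'=\lim_{t\to0}\g(t)\cdot x$ exists and $(x',A')\in\widehat X$. For $f$ as above, $f(x',A')=f(x,A)\neq0$.

\subsection{Notations}
From now on $G$ is connected, semisimple and adjoint, with simply connected cover $G_{\rm sc}$. Fix opposite Borel subgroups $B$ and $B^-$, with common maximal torus $T$, Weyl group $W$ and simple roots $(\a_i)_{i\in I}$. A representative of $w\in W$ in $N(T)$ is written $\dot w$. A subset $J\subset I$ determines opposite parabolic subgroups $P_J\supset B$ and $P_J^-\supset B^-$, and their common Levi subgroup $L_J$, with Weyl group $W_J$. Define a one-parameter subgroup $\g_J$ of $T$ by $\langle\a_i,\g_J\rangle=0$ for $i\in J$ and $\langle\a_i,\g_J\rangle=1$ for $i\notin J$. It is dominant, and its stabilizer in $W$ is $W_J$.

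For vectors or matrices, $u\sim v$ means that $u=cv$ for some $c\in k^\times$.

\subsection{Wonderful compactification of $G$}
Let $X\supset G$ be the wonderful compactification, a smooth projective $G\times G$-variety. We write $gxg'$ for $(g,g'^{-1})\cdot x$. The following comes with the construction of $X$; see \cite[Section 3]{DS} or \cite[Section 6.1]{BK}.

\medskip\noindent
\textbf{Fact 2.}
$X=\bigsqcup_{J\subset I}Gh_JG$, with base points $h_J=\lim_{t\to0}\g_J(t)$. If $q\in P_J^-$ has Levi component $l\in L_J$, then $qh_J=h_Jl$.

\subsection{Twisted actions}
Let $\s$ be a diagram automorphism of $G$, possibly trivial. It preserves $B$ and $T$, permutes $I$, and lifts to $G_{\rm sc}$. We write $X_\s$ for $X$ with $(g,g')$ acting as $(g,\s(g'))$. The diagonal $G_\Delta$ then acts by $x\mapsto gx\s(g)\i$, and we call this action \emph{conjugation}. Put $h_{J,\s}=h_{\s(J)}$. The pieces in the theorem are, by definition,
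$$Z_{J,\s;1}=G_\Delta(B,B)\cdot h_{J,\s}.$$
They lie in distinct $G\times G$-orbits. Their union consists of the points conjugate to an element of $Bh_JB$ for some $J$.

\subsection{Fixed points on flag varieties}
We recall Steinberg's theorem \cite[Theorem 7.2]{St2}, and then put it in a familiar geometric form.

\medskip\noindent
\textbf{Fact 3.}
Every automorphism of a connected linear algebraic group preserves some Borel subgroup.

\begin{lem}\label{fix}
Let $Y\subset\PP(E)$ be a closed orbit of a connected algebraic subgroup of $\PGL(E)$. If $a\in\PGL(E)$ maps $Y$ into itself, then $a$ fixes a point of $Y$.
\end{lem}

\begin{proof}
As $Y$ is closed and irreducible, $aY=Y$. Let $H$ be the identity component of the stabilizer of $Y$ in $\PGL(E)$. It is transitive on $Y$ and normalized by $a$. By Fact 3, $a$ normalizes a Borel subgroup $B'$ of $H$. Now $B'$ has a fixed point on $Y$. This point is unique, because conjugate parabolic subgroups containing $B'$ coincide and parabolic subgroups are self-normalizing. Hence $a$ fixes it.
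\end{proof}

\subsection{Matrices representing the points of $X$}
Fix a $\s$-stable, dominant, regular weight $\l$, and let $V$ be the dual Weyl module of $G_{\rm sc}$ with lowest weight $-\l$. This weight has multiplicity one, and every weight has the form $-\l+\beta$ with $\beta\in\sum_i\mathbb Z_{\geqslant0}\a_i$. An element of $G$ gives an operator on $V$, defined up to a nonzero scalar and denoted by the same letter. Since $\s(\l)=\l$, there is $\theta\in\operatorname{GL}(V)$ with $\theta g\theta\i=\s(g)$ for all $g\in G_{\rm sc}$. It carries the weight space $V_\mu$ to $V_{\s(\mu)}$.

\medskip\noindent
\textbf{Fact 4.}
The map $g\mapsto[g]$ extends to a $G\times G$-equivariant morphism $\rho_\l:X\to\PP(\End V)$, \cite[3.9]{DS}. The sheaf $\mc L_X(\l)=\rho_\l^*\mc O(1)$ is ample, \cite[Section 2]{Str}.

\medskip\noindent
The morphism $\rho(x)=\rho_\l(x)\theta$ turns conjugation on $X_\s$ into conjugation of matrices. It gives $\mc L_X(\l)$ the $G_\Delta$-linearization used in \cite{HS}. Representatives and semi-stability on $X_\s$ will refer to $\rho$.

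The element $\g_J(t)$ is given by the operator $d_J(t)$ that multiplies $V_{-\l+\beta}$ by $t^{\langle\beta,\g_J\rangle}$. Its limit $e_J$ at $t=0$ is the projection onto the sum of the weight spaces with $\langle\beta,\g_J\rangle=0$. Therefore (compare \cite[4.3]{HT})
$$\rho_\l(h_J)=[e_J],\qquad \rho(h_{J,\s})=[e_{\s(J)}\theta]=[\theta e_J].$$

We regard elements of $V^*$ as row vectors, so $\eta A=\eta\circ A$. Let $\xi\in V^*$ be a nonzero form that vanishes on all weight spaces except $V_{-\l}$. Then $\xi e_J=\xi$ and $\xi\theta\sim\xi$. The stabilizer in $G$ of the line $k\xi$ contains $B$. It contains no simple reflection, since $\l$ is regular, so it equals $B$. Put
$$C=k\,\xi G,\qquad C_J=k\,\xi L_J.$$
The cone $C$ is preserved by $G$ and $\theta$. The set $C_J$ is the cone over a closed $L_J$-orbit in $\PP(V^*)$, because $B\cap L_J$ fixes $[\xi]$.

\begin{lem}\label{bruhat}
If $g\in G$ and $\xi ge_J\ne0$, then $gh_J\in Bh_JL_J$. Moreover, $Ce_J=C_J$.
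\end{lem}

\begin{proof}
By the Bruhat decomposition, $g=b\dot wq$ with $b\in B$, $w\in W$ and $q\in P_J^-$. By Fact 2, $qh_J=h_Jl$ with $l\in L_J$, and so $\xi ge_J\sim\xi\dot we_Jl$. The form $\xi\dot w$ vanishes on all weight spaces except $V_{-w\i\l}$. Thus $\xi ge_J\neq0$ forces
$$0=\langle\l-w\i\l,\g_J\rangle=\langle\l,\g_J-w\g_J\rangle.$$
Here $\g_J-w\g_J$ is a nonnegative combination of simple coroots and $\l$ is dominant and regular, so $w\g_J=\g_J$. Hence $\dot w\in L_J$, and we may absorb $\dot w$ into $q$. Then $gh_J=bh_Jl$ and $\xi ge_J\sim\xi l$. This proves the first claim and the inclusion $Ce_J\subset C_J$. Conversely, $\xi l=\xi e_Jl\sim\xi le_J$ for every $l\in L_J$.
\end{proof}

\subsection{The semi-stable locus}

\begin{thm}\label{main}
Let $x\in X_\s$ be represented by $A\in\End V$. The following are equivalent:

(1) The point $x$ is semi-stable.

(2) There is a nonzero $\eta\in C$ with $\eta A\sim\eta$.

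(3) The point $x$ lies in $Z_{J,\s;1}$ for some $J\subset I$.

\noindent
Thus, for every $\s$-stable dominant regular weight $\l$ and every $n>0$,
$$(X_\s)^{\rm ss}(\mc L_X(\l)^{\otimes n})=\bigsqcup_{J\subset I}Z_{J,\s;1},$$
and this locus does not depend on $\l$.
\end{thm}

\begin{proof}
The three conditions and the rank of $A$ are invariant under conjugation.

(1)$\Rightarrow$(2). We use induction on the rank of $A$. After conjugation, $x=gh_{J,\s}$, and we may take $A=g\theta e_J$. Then
$$d_J(t)\,A\,d_J(t)\i=d_J(t)A\longrightarrow e_JA\qquad(t\to0).$$
By Fact 1, $e_JA$ represents a semi-stable point. Put $E=V^*e_J$. The row space of $A$ is $E$, and that of $e_JA$ is $EA\subset E$.

If $EA\ne E$, then $e_JA$ has smaller rank than $A$. By induction, $\eta e_JA\sim\eta$ for some nonzero $\eta\in C$. This relation puts $\eta$ in $E$. So $\eta e_J=\eta$, and $\eta A\sim\eta$.

If $EA=E$, then $A$ acts invertibly on $E$. By Lemma \ref{bruhat}, $C_J\subset E$ and
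$$C_JA\subset Cg\theta e_J=Ce_J=C_J.$$
Lemma \ref{fix} now gives an eigenvector $\eta\in C_J$ of $A$, and its eigenvalue is nonzero.

(2)$\Rightarrow$(3). After conjugation, $\xi A\sim\xi$. Write $x=gh_Jg'$, so that $A\sim ge_Jg'\theta$. Then $\xi ge_J\ne0$, so by Lemma \ref{bruhat} we may choose this expression with $g\in B$. Now $\xi\sim\xi A\theta\i\sim\xi g'$, whence $g'\in B$. Thus $x\in Bh_JB$.

(3)$\Rightarrow$(1). After conjugation, $A\sim be_Jb'\theta$ for some $J$ and some $b,b'\in B$. Then $\xi A\sim\xi$, so $A$ is not nilpotent. Hence some non-leading coefficient of the characteristic polynomial is nonzero at $A$. That coefficient is a homogeneous invariant of positive degree.
\end{proof}

\begin{remark*}
On the open orbit, the theorem says that every element of $G$ is $\s$-conjugate into $B$. This is Fact 3 for the automorphisms $\operatorname{Int}(g)\circ\s$ of $G$. So Steinberg's theorem is present, in some form, in any proof.
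\end{remark*}

\subsection{The quotient}
Finally let $\s=1$ and $\mc L=\mc L_X(\l)$, and consider the quotient morphism
$$\phi:X^{\rm ss}\to X//G=\operatorname{Proj}\bigoplus_{m\geqslant0}\Gamma(X,\mc L^{\otimes m})^G.$$
Its target is normal because $X$ is, and some ample sheaf on it pulls back to a positive power of $\mc L$, \cite[Theorem 1.10]{GIT}. Let $\bar T$ be the closure of $T$ in $X$. We recover \cite[Corollary 0.5]{HS}. Birationality and normality are used as in that paper, but a finiteness argument replaces the classification of closed orbits.

\begin{cor}
The variety $\bar T$ lies in $X^{\rm ss}$, and $\phi$ induces an isomorphism $i:\bar T/W\to X//G$.
\end{cor}

\begin{proof}
In a basis of weight vectors, a point of $\bar T$ is represented by a nonzero diagonal matrix. Such a matrix is not nilpotent, so the point is semi-stable. The restriction $\phi|_{\bar T}$ is $W$-invariant and thus defines $i$. Since $\bar T$ is projective and $\mc L$ is ample, $\phi|_{\bar T}$ is proper and contracts no curve. Hence $i$ is finite.

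For $J\neq I$ the projection $e_J$ is singular, since it kills the weight space $V_{-s_j\l}$ for each simple reflection $s_j$ with $j\notin J$. So the invariant section $\det$ is nonzero exactly on $G$. It defines an open subset $\operatorname{Spec}k[G]^G$ of $X//G$, whose preimage under $i$ is $T/W$. By \cite[Section 6]{St1}, restriction $k[G]^G\to k[T]^W$ is an isomorphism. Thus $i$ is a finite birational morphism to a normal variety, and therefore an isomorphism.
\end{proof}

\end{document}
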